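\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title{Exact transition probabilities and optimal convergence rates for Markov Renewal representations of atomistic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A molecular dynamics trajectory is far easier to interpret once it is reduced to jumps between a few states. If the state is the last set in which the trajectory stayed for a time $\tau$, the jumps are known to approach a Markov Renewal Process as $\tau\to\infty$, with an error bound set by the spectral gaps of the sets. We show that the state-to-state transition probabilities do not require this limit. For overdamped Langevin dynamics and every sufficiently large finite $\tau$, a unique Markov Renewal Process on the same states reproduces them exactly at all times. We also determine how well whole sequences of jumps can be represented. The error per jump decays with an exponent that is a sum of two Dirichlet eigenvalues instead of a difference, and the number of jumps that can be reproduced grows with an exponent larger than twice the gap. Under an explicit nondegeneracy condition, no Markov Renewal Process improves on either exponent.
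\end{abstract}
\maketitle

\section{Introduction}

Molecular dynamics produces trajectories in spaces of very high dimension, whereas the questions asked of them usually concern a handful of conformations. It is therefore common to replace the trajectory by a jump process, most often a Markov chain \cite{msm}. The theory of quasi-stationary distributions (QSDs) justifies this when the sets that define the states are strongly metastable \cite{lebris,digesu}. For other sets, the jumps retain memory.

Agarwal, Gnanakaran, Hengartner, Voter and Perez \cite{agarwal} proposed to label the trajectory by the last set $\Omega_i$ in which it stayed for an uninterrupted time $\tau$ (their $t_c$). They model the labels by a Markov Renewal Process (MRP), in which the next state and the residence time are drawn from a kernel $q_{ij}(dt)$ that depends only on the current state $i$. Let $\lambda_i<\mu_i$ be the two lowest Dirichlet eigenvalues in $\Omega_i$. Using Ref.~\onlinecite{lebris}, they argued that the local error is $O(e^{-g\tau})$ with $g=\min_i(\mu_i-\lambda_i)$, and they tested the model on the transition probabilities $P_{ij}(t)$. Aristoff, Johnson and Perez \cite{aristoff} then proved that $P_{ij}(t)$ satisfies the renewal equation up to an error that decays at the rate of convergence to the QSD and grows linearly with $t$. To our knowledge, these are the best results available for this representation. They make it exact only at $\tau=\infty$, where no jump ever occurs.

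In this paper, we keep the same discretization and prove the following for overdamped Langevin dynamics. First, for all large finite $\tau$, there is an MRP whose transition probabilities are \emph{equal} to $P_{ij}(t)$ for all $i,j,t$. Second, the remaining errors are governed by
\begin{equation}\label{rho}
\rho=\min_{i\ne j}(\mu_i+\lambda_j)>g,\qquad
\rho_*=\min_{i\ne j}(2\mu_i-\lambda_i+\lambda_j)>2g .
\end{equation}
Both this MRP and the fitted MRP of Ref.~\onlinecite{agarwal} make an error $O(e^{-\rho\tau})$ per jump. The fitted model also gives $P_{ij}(t)$ to this accuracy uniformly in $t$, and reproduces the joint law of any $n\ll e^{\rho_*\tau}$ consecutive jumps. Third, in nondegenerate cases both exponents are optimal among all MRPs. The $O(e^{-\rho\tau})$ bounds for the fitted model extend to finite friction.

The gain comes from the fact that long sojourns are rare, so that the trajectory also loses memory while it waits for one. This is the mechanism behind Poisson approximations of rare events \cite{aldous}, and we exploit it through a version of the classical occupation identities for stopped Markov chains \cite{aldousfill}. The exact model uses the known correspondence between memory kernels and waiting-time distributions \cite{kenkre}. A discrete form of this inversion is used numerically in Ref.~\onlinecite{aristoff}. A memory kernel need not correspond to nonnegative waiting-time densities \cite{breuer}, and our contribution is to prove that here it does.

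\section{Derivation}

We first estimate the error of the fitted model for a general Markov process. We then specialize to overdamped dynamics to construct the exact model and to prove the lower bounds. Constants $C,c>0$ may depend on the dynamics and on the sets, but not on $\tau$, on time, or on the number of jumps. Limits refer to $\tau\to\infty$ unless stated otherwise.

\subsection{State definition}

Let $x(t)$ be a strong Markov process with c\`adl\`ag paths on a Polish space, with semigroup $U_t$ and invariant law $\pi$. Let $\Omega_1,\dots,\Omega_M$, $M\ge2$, be disjoint open sets, and let $U^j_t$ be the semigroup killed on leaving $\Omega_j$. A \emph{sojourn} is a maximal time interval spent in one set. It is \emph{new} if it begins at a positive time. It \emph{lands} when its age reaches $1$, and \emph{completes} when its age reaches $\tau\ge2$. The state $X(t)$ is the index of the last completed sojourn.

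Let $T_n$ be the times at which $X$ changes, and put $X_n=X(T_n)$, $Y_n=x(T_n)$ and $S_n=T_n-T_{n-1}>\tau$. We abbreviate $(S_1,X_1,Y_1)$ to $(S,J,Y)$. Under $\PP_{i,x}$, the process starts at $x$ in state $i$ at $T_0=0$, and only new sojourns count. Under $\PP$, it is an equilibrium trajectory seen from one of its jumps (the Palm law), so that $(X_n,S_n,Y_n)$ is stationary. Let $m_i=\PP(X_0=i)$, and let $\eta_i$ be the law of $Y_0$ given $X_0=i$. The transition probabilities and the \emph{fitted} kernel, both as measured on an infinitely long trajectory, are
\[
P_{ij}(t)=\PP_{i,\eta_i}(X(t)=j),\qquad
\bar q_{ij}(dt)=\PP_{i,\eta_i}(J=j,\,S\in dt).
\]

All functions of time vanish for $t<0$, and $*$ denotes convolution. The transition probabilities of an MRP with kernel $q$, where $q_{ii}=0$, are the unique locally bounded solution of the renewal equation
\begin{equation}\label{renewal}
P^q=\operatorname{diag}(\Phi_i)+q*P^q,\qquad \Phi_i(t)=1-\sum_jq_{ij}([0,t]).
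\end{equation}
We write $d_n(q)\in[0,1]$ for the total variation distance between the laws of $(X_0,S_1,X_1,\dots,S_n,X_n)$ under $\PP$ and under this MRP started from $(m_i)$.

For a signed measure, let $\|\xi\|_W=\sup_{|f|\le W}|\xi(f)|$ and $\|\xi\|=\|\xi\|_1$. We assume throughout that, for some function $W\ge1$ with $\pi(W)<\infty$,
\begin{equation}\tag{A}\label{A}
\|U_k(x,\cdot)-\pi\|\le b_kW(x),\qquad B=\sum_{k\ge0}b_k<\infty .
\end{equation}

Let $N_j(x;dt,dy)$ be the mean number of new sojourns in $\Omega_j$ that complete at a time in $dt$ and a position in $dy$. By the strong Markov property,
\begin{equation}\label{landing}
N_j(x;\tau+du,dy)=\int\Lambda_j(x;du,dx')\,U^j_{\tau-1}(x',dy),
\end{equation}
where $\Lambda_j$ is the mean measure of starting times and landing positions. It does not depend on $\tau$ and has mass at most $1$ on each unit time interval. Stationarity gives
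\[
N_j(\pi;dt,dy)=\kappa_j1_{t>\tau}\,dt\,\nu_j(dy)
\]
with a rate $\kappa_j$, which we assume positive, and a probability measure $\nu_j$. Define
\[
s_j=\sup_{x\in\Omega_j}U^j_{\tau-1}W(x),\qquad
r_j=\sup_{x\in\Omega_j}\|U^j_{\tau-1}(x,\cdot)-U^j_{\tau-1}(x,\Omega_j)\nu_j\|_W,
\]
and $w=\max_j\nu_j(W)$, all assumed finite. We write $s=\sum_js_j$ and $s_{-i}=s-s_i$, and similarly for $r$ and $\kappa$. Some statements also require that
\begin{equation}\tag{B}\label{B}
s_j\to0\quad\text{and}\quad s_j\le C\kappa_j\qquad\text{for all }j.
\end{equation}
Since $\kappa_j\nu_j(W)\le s_j$, this implies $w\le C$ and $r_j\le Cs_j$.

\subsection{Langevin dynamics}

By the \emph{overdamped case} we mean the generator $-\nabla V\cdot\nabla+\beta^{-1}\nabla^2$ with smooth $V$, on a flat torus or on $\mathbb R^d$, with bounded connected Lipschitz sets. We require \eqref{A} with $b_k=Ce^{-\gamma k}$, $\gamma>0$, and $W$ locally bounded. This is automatic on the torus. On $\mathbb R^d$ it holds if $\liminf_{|x|\to\infty}x\cdot\nabla V/|x|>0$, since $e^{a|x|}$ is then a Lyapunov function at infinity for small $a$ \cite{dmt}.

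Let $\phi_j>0$ be the principal Dirichlet eigenfunction, extended by zero and normalized by $\pi(\phi_j)=1$, so that $\phi_j\pi$ is the QSD. The density of $U^j_1$ with respect to $\pi$ is at most $C\phi_j(x)\phi_j(y)$ (Theorem 1.1 of Ref.~\onlinecite{lierl}). Applying the Cauchy--Schwarz inequality to the tail of the eigenfunction expansion gives, for $t\ge1$,
\begin{equation}\label{expansion}
U^j_t(x,dy)=\phi_j(x)\phi_j(y)\left[\frac{e^{-\lambda_jt}}{\pi(\phi_j^2)}+O(e^{-\mu_jt})\right]\pi(dy).
\end{equation}
If $\mu_j$ is simple, with eigenfunction $\psi_j$ normalized in $L^2(\pi)$, the same argument gives $|\psi_j|\le C\phi_j$. It also identifies the remainder as $e^{-\mu_jt}[\psi_j(x)\psi_j(y)+o(1)\phi_j(x)\phi_j(y)]\pi(dy)$ for large $t$.

Equations \eqref{landing} and \eqref{expansion} imply \eqref{B}, with
\begin{equation}\label{orders}
s_j\asymp\kappa_j\asymp e^{-\lambda_j\tau},\qquad r_j\le Ce^{-\mu_j\tau}.
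\end{equation}
They also give $\nu_j\le C\pi$ and, with $\sigma_j=Ce^{-(\mu_j-\lambda_j)\tau}$, the inequality between measures
\begin{equation}\label{relative}
\left|\frac{U^j_{\tau-1}(x,\cdot)}{U^j_{\tau-1}(x,\Omega_j)}-\nu_j\right|\le\sigma_j\nu_j,\qquad x\in\Omega_j.
\end{equation}

By the \emph{finite-friction case} we mean Langevin dynamics with a smooth force and $\Omega_j=O_j\times\mathbb R^d$, where $O_j$ is a bounded connected $C^2$ set of positions. We require \eqref{A} with a weight that grows at most polynomially in the momentum on these sets; see Ref.~\onlinecite{msh} for sufficient conditions. Leli\`evre, Ramil and Reygner \cite{lrr} proved that
\[
\sup_x\|U_t^j(x,\cdot)-e^{-\lambda_jt}h_j(x)\nu_j^\infty\|\le Ce^{-\mu_jt}.
\]
Here $h_j$ is bounded and positive, $\nu_j^\infty$ is the QSD, and $\mu_j-\lambda_j$ is any positive number below the spectral gap.

On survival for a unit time, the displacement is a fixed nonzero multiple of the initial momentum, plus a bounded term, plus a Gaussian vector. The displacement is bounded, so the initial and final momenta are bounded in terms of Gaussian vectors whose law does not depend on $x$. Hence $\sup_xU^j_1W(x)<\infty$. Composing with $U^j_1$ upgrades the last estimate to $\|\cdot\|_W$, and Eq.~\eqref{landing} again gives Eq.~\eqref{orders} and \eqref{B}.

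\subsection{Sequence of jumps}

Memory passes through a jump in two stages: the past must bias the position $Y_n$, and that position must bias the future. We estimate the two stages separately.

Kernels act on functions by $(N_jf)(t,x)=\int N_j(x;du,dy)f(t-u,y)$. Put
\[
\Delta_j(x;\cdot)=N_j(x;\cdot)-N_j(\pi;\cdot),\qquad
\TT\omega(t)=\sum_{k\ge0}b_k\sup_{0<u\le1}\omega(t-\tau-k-u).
\]
Suppose that $|f(t,y)|\le\omega(t)W(y)$ with $\omega$ bounded. Group the sojourns by the interval $(k,k+1]$ in which they begin, and use \eqref{A} at time $k$ together with Eq.~\eqref{landing}. Since $N_j(\pi;\cdot)$ annihilates $f-\nu_jf$, this gives
\begin{equation}\label{basic}
|\Delta_jf|\le s_jW\,\TT\omega,\qquad |N_j(f-\nu_jf)|\le r_jW\,\TT\omega .
\end{equation}
Under $\PP_{i,x}$, no new sojourn in $\Omega_j$ with $j\ne i$ completes before $S$. Subtracting those that complete after $S$ leaves
\begin{equation}\label{identity}
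\EE_{i,x}[f(t-S,Y);J=j]=N_jf(t,x)-\EE_{i,x}N_jf(t-S,Y).
\end{equation}
Combining the last two equations yields the estimate for the first stage:
\begin{equation}\label{entry}
\big|\EE_{i,x}[(f-\nu_jf)(t-S,Y);J=j]\big|
\le r_j\big\{W(x)\TT\omega(t)+\EE_{i,x}[W(Y)\TT\omega(t-S)]\big\}.
\end{equation}

Assume from now on that $4Br\le1$, as holds for large $\tau$ under \eqref{B}. Taking $f=W1_{t\ge0}$ shows that the finite quantity $w_t=\EE_{i,x}[W(Y);S\le t]$ obeys $w_t\le w+Br(W(x)+w_t)$. Thus $w_t\le(4w+W(x))/3$. Taking $f=1_{t\ge0}$ in Eq.~\eqref{identity} gives, for $t>\tau$,
\[
\big|\PP_{i,x}(J=j,S\le t)-\kappa_j\EE_{i,x}\min(S,t-\tau)\big|\le Bs_j(W(x)+w_t).
\]
In particular $\EE_{i,x}S<\infty$. Every jump is a completion, so $\EE W(Y_0)$ is finite. Stationarity and the bound on $w_t$ then give $\EE W(Y_n)\le2w$.

Under \eqref{B}, letting $t\to\infty$ and summing over $j\neq i$ also gives
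\begin{equation}\label{pij}
\EE_{i,x}S=\frac{1+O(s_{-i}W(x))}{\kappa_{-i}},\qquad
\PP_{i,x}(J=j)=\frac{\kappa_j}{\kappa_{-i}}+O(s_jW(x)).
\end{equation}
Consecutive states differ, so $m_j\le1/2$. Averaging the second formula under $\PP$ therefore shows that $m_j\ge\kappa_j/(2\kappa)-Cs_j\ge\kappa_j/(4\kappa)$ for large $\tau$.

Let $\xi_n$ be the law of $Y_n$ given the discrete history $(X_0,S_1,\dots,S_n,X_n)$. Apply Eq.~\eqref{entry} conditionally on the past at $T_{n-1}$, with test function $W$ times the sign of $\xi_n-\nu_j$, and let $t\to\infty$. For $n\ge1$ this gives the first of the bounds
\begin{equation}\label{filter}
\EE[\|\xi_n-\nu_j\|_W;X_n=j]\le4wBr_j,\qquad m_j\|\eta_j-\nu_j\|_W\le4wBr_j .
\end{equation}
The second follows by convexity.

For the second stage, let $F\in[0,1]$ be any functional of the path of $X$. Let $F_k$ be its value when the sojourns that begin by time $k$ are ignored. Then $F_k-F_{k+1}$ depends only on the trajectory after time $k$. With initial state $i$, it vanishes unless a sojourn in another set begins in $(k,k+1]$ and completes. That event has probability at most $s_{-i}$ from any position at time $k$. By \eqref{A},
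\[
|(\EE_{i,x}-\EE_{i,\pi})(F_k-F_{k+1})|\le b_ks_{-i}W(x),
\]
and $(\EE_{i,x}-\EE_{i,\pi})F_k\to0$ as $k\to\infty$. Summing over $k$,
\begin{equation}\label{exit}
|\EE_{i,x}F-\EE_{i,\pi}F|\le Bs_{-i}W(x).
\end{equation}

Given a history ending in $i$, the true next jump is generated from $\xi_n$ and the fitted one from $\eta_i$. By Eq.~\eqref{exit}, the two laws are within distance $Bs_{-i}\|\xi_n-\eta_i\|_W$. By Eq.~\eqref{filter}, the expectation of this distance on the event $X_n=i$ is at most $8wB^2r_is_{-i}$. Coupling the jumps one at a time adds these errors.

Suppose in addition that Eq.~\eqref{relative} holds with $\sigma_i\le1/2$. The history up to a jump is determined by the past at the preceding landing and by survival for a further time $\tau-1$. Hence $\xi_n$ and $\eta_i$ are mixtures of the normalized kernels in Eq.~\eqref{relative}, and $|\xi_n-\eta_i|\le4\sigma_i\eta_i$. The likelihood ratio of the next jump thus differs from $1$ by at most $4\sigma_i$. Its relative entropy, which is bounded by the $\chi^2$ divergence, is then at most $8\sigma_i$ times the total variation distance. The chain rule for entropy and Pinsker's inequality complete the proof of our first result.

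\begin{result}\label{r1}
Under \eqref{A}, if $4Br\le1$, then
\[
d_n(\bar q)\le8wB^2n\sum_{i\ne j}r_is_j .
\]
If Eq.~\eqref{relative} also holds with all $\sigma_i\le1/2$, then $d_n(\bar q)^2\le32wB^2n\sum_{i\ne j}\sigma_ir_is_j$. In particular, in the overdamped case,
\[
d_n(\bar q)\le C\min\left\{ne^{-\rho\tau},\ \big(ne^{-\rho_*\tau}\big)^{1/2}\right\}.
\]
In the finite-friction case, $d_n(\bar q)\le Cne^{-\rho\tau}$.
\end{result}

\subsection{Transition probabilities of the fitted model}

We now assume \eqref{B} and show that the errors do not accumulate in $P_{ij}(t)$. Let $Z(t,x)$ be the probability that no new sojourn completes by time $t$, and let $z(t)=\pi(Z(t,\cdot))$. Let the row vector $H_i(t,x)$ be the law of $X(t)$ under $\PP_{i,x}$, and let $e_i$ be the unit row vectors. Decomposing at the last completion gives
\begin{equation}\label{last}
Z=1-\sum_jN_jZ,\qquad H_i=e_i+\sum_{j\ne i}(e_j-e_i)N_jZ .
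\end{equation}

Write $[\omega]=\sum_k\sup_{[k,k+1)}\omega$. The operator $\TT$ is bounded both for this norm and for the supremum norm. By \eqref{A}, $Z(t,x)\le b_kW(x)+z(t/2)$ with $k=\lfloor t/2\rfloor$. The function $z$ is nonincreasing, and $\int z\le\min_i\EE_{i,\pi}S\le C/\kappa$ by Eq.~\eqref{pij}. Equation \eqref{basic} therefore bounds each component of
\begin{equation}\label{fj}
f_j=H_j-\pi H_j=\sum_{l\ne j}(e_l-e_j)\Delta_lZ
\end{equation}
by $\omega_j(t)W(x)$, where $\sup\omega_j\le Cs_{-j}$ and $[\omega_j]\le Cs_{-j}/\kappa$.

The fitted MRP can be generated by following the true dynamics and, at each jump, replacing $Y_n$ by an independent sample of $\eta_{X_n}$. Let $\bar\EE$ refer to this process started from $(i,\eta_i)$, with $Y_n$ the position before replacement. There are at most $t/\tau$ jumps by time $t$. Introducing the replacements one at a time shows that row $i$ of $P(t)-P^{\bar q}(t)$ equals
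\begin{equation}\label{telescope}
\sum_j\sum_{n\ge1}\bar\EE\big[(f_j-\nu_jf_j)(t-T_n,Y_n)+(\nu_j-\eta_j)f_j(t-T_n);\,X_n=j\big].
\end{equation}
Each jump occurs a time $\tau-1$ after a landing, and landings are more than one time unit apart. Thus, for $\omega\ge0$,
\[
\sum_{n\ge1}\bar\EE[W(Y_n)\omega(t-T_n);X_n=j]\le s_j[\omega].
\]
Moreover, Eq.~\eqref{filter} and the lower bound on $m_j$ give $\|\eta_j-\nu_j\|_W\le Cr_j\kappa/\kappa_j$, and hence $\eta_j(W)\le C$.

For fixed $j$, apply Eq.~\eqref{entry} at time $0$ and after each replacement. The first terms of Eq.~\eqref{telescope} then sum to at most $Cr_j(\sup\TT\omega_j+s[\TT\omega_j])$. The second terms sum to at most $C(r_j\kappa/\kappa_j)s_j[\omega_j]$. Both quantities are $O(r_js_{-j})$, which proves the second result.

\begin{result}\label{r2}
Under \eqref{A} and \eqref{B}, for large $\tau$,
\[
\sup_{t\ge0}\max_{k,l}|P_{kl}(t)-P^{\bar q}_{kl}(t)|\le C\sum_{i\ne j}r_is_j .
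\]
The right-hand side is $O(e^{-\rho\tau})$ in the overdamped and finite-friction cases.
\end{result}

\subsection{Exact transition probabilities}

From here on we consider the overdamped case. We derive an exact memory equation for $P$, estimate its kernel pointwise, and convert it into a renewal equation with a nonnegative kernel.

\emph{A pointwise bound.} If $\eta$ is a signed measure with $|\eta|\le\pi$, then
\begin{equation}\label{pointwise}
|\eta\Delta_j|(dt,dy)\le\epsilon_j(t)\,dt\,\pi(dy),\qquad
\epsilon_j(t)=C\kappa_je^{-\gamma(t-\tau)}1_{t>\tau}.
\end{equation}
Indeed, by reversibility, $\eta U_u-\eta(1)\pi$ has density $U_u(d\eta/d\pi)-\eta(1)$ with respect to $\pi$. Its modulus is at most $2$ everywhere, and by \eqref{A} it is at most $Ce^{-\gamma u}$ within distance $1$ of the sets. The sojourns that begin in $(u,u+h]$ thus contribute at most $Ce^{-\gamma u}\kappa_j\,dt\,\nu_j(dy)$, apart from paths that cross this neighborhood within time $h$. Those paths have mass $o(h)$, uniformly in $u$. Summing over a partition of any bounded interval and letting $h\to0$ proves Eq.~\eqref{pointwise}.

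The bound can be iterated, so that $|\eta\Delta_{j_1}\cdots\Delta_{j_n}|\le(\epsilon_{j_1}*\cdots*\epsilon_{j_n})\,dt\,\pi(dy)$. Up to a constant factor it applies to $\nu_j$ and $\eta_j$, which are both at most $C\pi$.

\emph{The memory equation.} Put $\Delta=\sum_j\Delta_j$. Equation \eqref{last} gives $Z=z-\Delta Z$, so $Z=\Gamma z$ with $\Gamma=\sum_{n\ge0}(-\Delta)^n$. This series is finite on bounded time intervals, because each factor delays time by at least $\tau$.

Let $\ell_j(t)\,dt$ be the time marginal of $\pi N_j\Gamma$. For $i\ne j$, let $D_{ij}(t)\,dt$ be that of $\eta_i\Delta_j\Gamma$, and set $L_{ij}=\ell_j+D_{ij}$. Choose the diagonals of $D$ and $L$ so that their rows sum to zero. Averaging Eq.~\eqref{last} gives $P=I+L*z$ and $1=z+\sum_j\ell_j*z$. Therefore
\[
P=zI+D*z+\mathbf 1\,(\ell_1,\dots,\ell_M)*z,
\]
where $\mathbf 1$ is the column of ones. If $v$ is a row vector of measures with $v\mathbf 1=0$, the last term drops out of $v*P$. Let $\Theta=\sum_{n\ge0}(-D)^{*n}$. Since $v*\Theta$ also has zero sum, we obtain
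\begin{equation}\label{convert}
v*z=v*\Theta*P .
\end{equation}
Applying this to the rows of $L$ gives
\begin{equation}\label{gme}
P=I+K*P,\qquad K=L*\Theta,\qquad K\mathbf 1=0 .
\end{equation}

\emph{The size of the kernel.} For a decaying function $f$ and a constant $k$, define
\[
\|f\|_\tau=\operatorname*{ess\,sup}_{t\ge0}e^{t/\tau}|f(t)|+\frac1\tau\int_0^\infty e^{t/\tau}|f(t)|\,dt,\qquad
\|k+f\|_\tau=|k|+\|f\|_\tau .
\]
For decaying $f_1,f_2$ we have $\|f_1*f_2\|_\tau\le\tau\|f_1\|_\tau\|f_2\|_\tau$. Using $1*f_2=\int_0^\infty f_2-\int_t^\infty f_2$, we also have $\|(k+f_1)*f_2\|_\tau\le3\tau\|k+f_1\|_\tau\|f_2\|_\tau$.

Now $\|\epsilon_j\|_\tau\le C\kappa_j$ once $\gamma\tau\ge2$, and $\kappa\tau\to0$. Summing the series for $\Gamma$ shows that, for $i\ne j$,
\begin{equation}\label{Lij}
L_{ij}=\kappa_j1_{t>\tau}+D^0_{ij}+O(\kappa_j\kappa\tau),\qquad |D^0_{ij}|\le C\epsilon_j,
\end{equation}
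where the error is measured in $\|\cdot\|_\tau$. The entries of $D$ are decaying functions. In both $L$ and $D$, off-diagonal entries of column $j$ have norm $O(\kappa_j)$, and diagonal entries have norm $O(\kappa)$.

For $i\ne j$, each term in the $(i,j)$ entry of $L*D^{*n}$ contains an off-diagonal factor from column $j$. This entry therefore has norm at most $C\kappa_j(C\kappa\tau)^n$, and Eq.~\eqref{Lij} also holds for $K_{ij}$. In other words, $K_{ij}=k_{ij}+g_{ij}$ with a constant $k_{ij}$ and a decaying part $g_{ij}$ such that
\begin{equation}\label{Kij}
k_{ij}=(1+o(1))\kappa_j,\qquad \|g_{ij}\|_\tau\le C\kappa_j,\qquad
\operatorname*{ess\,sup}_{t\ge2\tau}e^{t/\tau}|g_{ij}(t)|=o(\kappa_j).
\end{equation}

\emph{The renewal kernel.} Let $K_i$, $k_i$ and $g_i$ denote the sums of $K_{ij}$, $k_{ij}$ and $g_{ij}$ over $j\ne i$. Let $q_i$ solve the Volterra equation $q_i=K_i-K_i*q_i$, and put $\Phi_i(t)=1-\int_0^tq_i$. For $j\ne i$, define the densities
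\begin{equation}\label{qij}
q_{ij}=K_{ij}-K_{ij}*q_i=k_{ij}\Phi_i+g_{ij}-g_{ij}*q_i .
\end{equation}
They sum to $q_i$. Row $i$ of Eq.~\eqref{gme} reads $P_i+K_i*P_i=e_i+\sum_{j\ne i}K_{ij}*P_j$. Subtracting from this equation its convolution with $q_i$ gives
\[
P_i=\Phi_ie_i+\sum_{j\ne i}q_{ij}*P_j,
\]
which is Eq.~\eqref{renewal}. It remains to show that $q$ is a probability kernel.

Let $\tilde g=\sum_{n\ge1}(-g_i)^{*n}$, so that $|\tilde g(t)|\le Ck_ie^{-t/\tau}$. Summing Eq.~\eqref{qij} over $j$ and solving for $q_i$ gives
\[
-\Phi_i'=q_i=k_i\Phi_i+k_i\,\tilde g*\Phi_i-\tilde g .
\]
Consider the property
\begin{equation}\label{boot}
0<\Phi_i(u)\le2e^{(t-u)/(2\tau)}\Phi_i(t)\qquad\text{for all }0\le u\le t\le t_* .
\end{equation}
It holds for small $t_*$, since $\Phi_i$ is continuous and $\Phi_i(0)=1$. Whenever it holds, we have $|\tilde g*\Phi_i|\le Ck_i\tau\Phi_i$ and $|\tilde g|\le Ck_i\Phi_i$ on $[0,t_*]$. Hence $|q_i|\le Ck_i\Phi_i$ there, with $C$ independent of $t_*$. For large $\tau$ we have $Ck_i\le1/(2\tau)$, so integration gives Eq.~\eqref{boot} with the prefactor $2$ replaced by $1$. By continuity the property extends beyond $t_*$, and so it holds for all times.

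Equations \eqref{Kij} and \eqref{boot} now give $|g_{ij}*q_i|\le C\kappa_jk_i\tau\Phi_i$ at all times, and $|g_{ij}|=o(\kappa_j)\Phi_i$ for $t\ge2\tau$. Consequently
\[
q_{ij}(t)=(1+o(1))\,\kappa_j\Phi_i(t)>0\qquad\text{uniformly for almost all }t\ge2\tau .
\]
For $t<2\tau$, every convolution of two factors delayed by $\tau$ vanishes. There $q_{ij}=K_{ij}=L_{ij}$ is the time density of $\eta_iN_j$, which is nonnegative. Finally, $-\Phi_i'\ge k_i\Phi_i/2$ for $t\ge2\tau$, so $\Phi_i(t)\to0$ as $t\to\infty$ and each row of $q$ has mass $1$.

\emph{Uniqueness.} Let hats denote Laplace transforms in the variable $p$. Since $p\hat P(p)\to I$ as $p\to\infty$, the matrix $\hat P$ is invertible for large $p$. Suppose that $q'$ is a finite signed kernel with $\|q'_{ii}\|<1$ for which $P-q'*P$ is diagonal. Then
\begin{equation}\label{unique}
\frac{\hat q'_{ij}}{1-\hat q'_{ii}}=-\frac{(\hat P^{-1})_{ij}}{(\hat P^{-1})_{ii}},\qquad i\ne j .
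\end{equation}
In particular, only one kernel with zero diagonal reproduces $P$.

\emph{Sequences of jumps.} We finally compare $q$ with $\bar q$. Put
\[
\Xi_{ij}(dt,dy)=\PP_{i,\eta_i}(J=j,S\in dt,Y\in dy)-\bar q_{ij}(dt)\eta_j(dy).
\]
By Eq.~\eqref{filter}, $\sum_im_i\|\Xi_{ij}\|\le Cr_j$. Conditioning on the first jump gives
\[
P_i=\PP_{i,\eta_i}(S>t)\,e_i+\sum_j\bar q_{ij}*P_j+\sum_j\Xi_{ij}f_j .
\]
By Eq.~\eqref{fj} and $Z=\Gamma z$, the last term is $R_i*z$ for a row vector of measures $R_i$ with zero sum. Since $W$ is bounded on the sets, Eq.~\eqref{basic} gives $\|R_i\|\le C\sum_j\|\Xi_{ij}\|s_{-j}$.

By Eq.~\eqref{convert}, $R_i*z=R_i'*P$, where $R_i'=R_i*\Theta$ and $\|R_i'\|\le2\|R_i\|\to0$. Equation \eqref{unique}, applied to $q$ and to $\bar q+R'$, yields $q_{ij}=(\bar q_{ij}+R'_{ij})*\sum_{n\ge0}(R'_{ii})^{*n}$. Hence $\sum_{i,j}m_i\|q_{ij}-\bar q_{ij}\|\le Ce^{-\rho\tau}$. As $(m_i)$ is stationary for the fitted chain, the two MRPs can be coupled for $n$ jumps with failure probability at most $Cne^{-\rho\tau}$. Together with Result~\ref{r1}, this proves the main result of the paper.

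\begin{result}\label{r3}
In the overdamped case, there is a finite $\tau_0$ such that, for every $\tau\ge\tau_0$, exactly one MRP kernel $q$ on $\{1,\dots,M\}$ satisfies
\[
P^q_{ij}(t)=P_{ij}(t)\qquad\text{for all }i,j\text{ and all }t\ge0 .
\]
This kernel also satisfies $d_n(q)\le Cne^{-\rho\tau}$ for all $n$.
\end{result}

\subsection{Optimality of the exponents}

To bound the error from below, we compute the memory carried by a quick round trip $j\to i\to j$. Fix $i\ne j$ and suppose that $\mu_i$ is simple. Define
\[
G_1(t)=\pi(\phi_jU_t\phi_i),\qquad G_2(t)=\pi(\phi_jU_t\psi_i),\qquad
I_\lambda G(u)=G(u)+\lambda\int_0^uG,
\]
and
\[
\alpha_1=\frac{I_{\lambda_i}G_1}{\pi(\phi_i^2)},\qquad
\alpha_2=I_{\mu_i}G_2,\qquad
\alpha_3=\frac{I_{\lambda_j}(G_2-\pi(\psi_i)G_1)}{\pi(\phi_j^2)} .
\]
These functions do not depend on $\tau$, and $\alpha_1(u)>0$ for $u>0$. We call the pair $(i,j)$ \emph{nondegenerate} if $\mu_i$ is simple, $\alpha_2/\alpha_1$ is not constant, and $\alpha_3\not\equiv0$. Section~\ref{examples} gives a geometric criterion.

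Let $f$ be a Dirichlet eigenfunction of $\Omega_i$ with eigenvalue $\lambda$, and let $x$ lie outside the closure of $\Omega_i$. Then $U_uf(x)$ is $e^\lambda$ times the expectation of $f(x(u+1))$ on the event that the path stays in $\Omega_i$ during $[u,u+1]$. Decomposing at the landing of that sojourn gives
\begin{equation}\label{eigen}
U_uf(x)=e^\lambda\int_{t\le u}\Lambda_i(x;dt,dx')\,e^{-\lambda(u-t)}f(x').
\end{equation}
Applying $I_\lambda$ in the variable $u$ removes the factor $e^{-\lambda(u-t)}$ on the right.

Let $\mathcal A_u$ denote a jump from $j$ to $i$ with residence time at most $\tau+u$. Let $\mathcal B_v$ denote a jump from $i$ to $j$ with residence time at most $\tau+v$. Both $u$ and $v$ stay bounded as $\tau\to\infty$. At most one new sojourn can complete by time $2\tau$, so the probabilities of these events are given exactly by Eq.~\eqref{landing}.

After any discrete history ending in $j$, the position has law $\phi_j\pi+o(1)$, uniformly in the history. Let $Q(du,dy)$ be the resulting law of $(S-\tau,Y)$ on the event $J=i$, and put $\chi=\psi_i-\pi(\psi_i)\phi_i$. Equations \eqref{landing}, \eqref{expansion} and \eqref{eigen} give, in total variation on bounded intervals of $u$,
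\begin{equation}\label{Q}
\begin{split}
Q(du,\Omega_i)&=e^{-\lambda_i\tau}[d\alpha_1(u)+o(1)],\\
Q(du,\cdot)-Q(du,\Omega_i)\phi_i\pi&=e^{-\mu_i\tau}[d\alpha_2(u)\,\chi\pi+o(1)].
\end{split}
\end{equation}
In the second line, the principal mode cancels exactly, whatever the initial law.

Next let $\Pi_v(y)=\PP_{i,y}(\mathcal B_v)$, which is $O(e^{-\lambda_j\tau})$. The same equations for $\Omega_j$, together with reversibility, give $\pi(\chi\Pi_v)=e^{-\lambda_j\tau}[\alpha_3(v)+o(1)]$. Hence, after any history whose last jump is of type $\mathcal A_u$, and averaging over the residence time of that jump, the probability of $\mathcal B_v$ is
\begin{equation}\label{conditional}
\pi(\phi_i\Pi_v)+e^{-(\mu_i-\lambda_i+\lambda_j)\tau}\left[\frac{\alpha_2(u)\alpha_3(v)}{\alpha_1(u)}+o(1)\right].
\end{equation}
Call this $p_u$ when the $o(1)$ term is dropped. For a nondegenerate pair, we can fix $u,u',v$ such that $|p_u-p_{u'}|\ge2a$, with $a=ce^{-(\mu_i-\lambda_i+\lambda_j)\tau}$.

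Suppose that $(i,j)$ attains one of the minima in Eq.~\eqref{rho}. Then $\lambda_j=\min_{l\ne i}\lambda_l$. By Eq.~\eqref{pij}, from any history, state $j$ is reached within two jumps with probability at least $c$, either directly or through $i$. Thus $m_j\ge c$, and $\mathcal A_u$ occurs within the next three jumps with conditional probability at least $ce^{-\lambda_i\tau}$. We draw three consequences.

\emph{Two jumps.} Let $\mathcal A$ refer to the first jump and $\mathcal B$ to the second. The determinant
\[
\PP(\mathcal A_u\cap\mathcal B_v)\PP(\mathcal A_{u'})-\PP(\mathcal A_{u'}\cap\mathcal B_v)\PP(\mathcal A_u)
\]
has modulus at least $ce^{-(\lambda_i+\mu_i+\lambda_j)\tau}$ by Eq.~\eqref{conditional}. Its analogue vanishes for every MRP kernel $q'$. All four entries are $O(e^{-\lambda_i\tau})$, so the two determinants differ by at most $Ce^{-\lambda_i\tau}d_2(q')+2d_2(q')^2$. Since $\mu_i+\lambda_j>\lambda_i$, this forces $d_2(q')\ge ce^{-(\mu_i+\lambda_j)\tau}$.

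\emph{Many jumps.} Let $(i,j)$ attain $\rho_*$, and suppose that $ne^{-\rho_*\tau}\to\infty$. Under $\PP$, comparison with a binomial variable shows that $\mathcal A_u$ and $\mathcal A_{u'}$ each occur at least $k=\lfloor cne^{-\lambda_i\tau}\rfloor$ times in the first $n-1$ jumps, with probability tending to $1$.

An MRP assigns a single probability $p'$ to $\mathcal B_v$ from state $i$. One of $p_u,p_{u'}$, say $p_u$, is at least $a$ away from $p'$. Consider the event that there are at least $k$ occurrences of $\mathcal A_u$ in the first $n-1$ jumps, and that the fraction of the first $k$ followed by $\mathcal B_v$ is within $a/2$ of $p_u$.

Two consecutive jumps cannot both be of type $\mathcal A_u$, so these trials do not overlap. Under $\PP$, each trial has conditional mean $p_u+o(a)$ and conditional variance $O(e^{-\lambda_j\tau})$, given the history up to the end of the previous trial. By Chebyshev's inequality for martingale sums, the event fails with probability at most
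\[
o(1)+\frac{Ce^{-\lambda_j\tau}}{ka^2}\le o(1)+\frac{Ce^{\rho_*\tau}}{n}\to0 .
\]
Under the MRP, the trials are independent with success probability $p'$; we extend the sequence independently if the occurrences run out. The event then has probability at most $4p'/(k|p'-p_u|^2)\le Ce^{-\lambda_j\tau}/(ka^2)\to0$. Therefore $d_n(q')\to1$, uniformly over MRP kernels $q'$.

\emph{The fitted transition probabilities.} Let $(i,j)$ attain $\rho$, with $\mu_l>\mu_i$ for all $l\notin\{i,j\}$. For fixed $t$ and large $\tau$, at most two jumps occur by time $2\tau+t$, and the first is fitted exactly. The error in $P_{jj}(2\tau+t)$ thus comes from round trips $j\to l\to j$. Those with $l\ne i$ contribute $O(e^{-(\mu_l+\lambda_j)\tau})=o(e^{-\rho\tau})$.

Since $\eta_i$ is a mixture of normalized killed kernels, $\eta_i=\phi_i\pi+e^{-(\mu_i-\lambda_i)\tau}[\theta_\tau\chi\pi+o(1)]$ with $\theta_\tau$ bounded. Equation \eqref{Q} then gives
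\[
(P_{jj}-P^{\bar q}_{jj})(2\tau+t)=e^{-\rho\tau}\left[\int_0^t\alpha_3(t-u)\,d(\alpha_2-\theta_\tau\alpha_1)(u)+o(1)\right].
\]
By Eq.~\eqref{eigen}, the variation of $\alpha_1,\alpha_2,\alpha_3$ on unit intervals is uniformly bounded. For any limit point $\theta$ of $\theta_\tau$, the Laplace transform of the integral is a product of two analytic functions, neither identically zero. The integral is therefore nonzero for some $t$. As this applies along every subsequence, the last of the following statements is also proved.

\begin{result}\label{r4}
In the overdamped case, with infima taken over all MRP kernels:
\begin{enumerate}
\item If a nondegenerate pair attains $\rho$, then $\inf_{q'}d_n(q')\asymp e^{-\rho\tau}$ for each fixed $n\ge2$, with constants that may depend on $n$.
\item If a nondegenerate pair attains $\rho_*$, then $\inf_{q'}d_n(q')$ tends to $0$ when $ne^{-\rho_*\tau}\to0$, and to $1$ when $ne^{-\rho_*\tau}\to\infty$.
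\item If a nondegenerate pair $(i,j)$ attains $\rho$ and $\mu_l>\mu_i$ for all $l\notin\{i,j\}$, then $\sup_t|P_{jj}(t)-P^{\bar q}_{jj}(t)|\asymp e^{-\rho\tau}$.
\end{enumerate}
\end{result}

\section{Discussion}

Results~\ref{r3} and \ref{r4} delimit what an MRP can achieve with this discretization. The transition probabilities can be matched exactly at finite $\tau$. In nondegenerate cases, the joint law of two consecutive jumps cannot. The exact kernel is found by solving the renewal equation for $q$ with $P$ given, as in Eq.~\eqref{unique}. It generally differs from the measured distribution of residence times.

Exponential convergence does not require a QSD. Suppose that the process is uniformly ergodic, so that \eqref{A} holds with $W=1$. Then $w=1$ and $r_j\le2s_j$. Since $\pi(\Omega_j)<1$, there is a $k$ with $\sup_xU_k(x,\Omega_j)<1$, so each $s_j$ decays exponentially. Result~\ref{r1} gives
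\[
d_n(\bar q)\le16B^2n\sum_{i\ne j}s_is_j
\]
for large $\tau$, even if the sets are disconnected or the conditioned process converges slowly. The slow convergence left open in Ref.~\onlinecite{agarwal} therefore cannot occur for such processes.

Our constants, and the threshold $\tau_0$, depend on the global mixing time and can be large for strongly metastable systems. For such systems $\rho$ is also close to $g$, and Result~\ref{r4} then shows that the gap estimate of the error per jump is nearly optimal. The gain in $\rho$ is largest for poorly chosen sets, whose escape rates are comparable to their gaps. Dynamics faster than $\tau$ remains unresolved in all cases.

\section{Analytical examples}\label{examples}

Nondegeneracy can be checked at a single boundary point. Suppose that $\Omega_i$ is smooth, that $\mu_i$ is simple, and that the closure of $\Omega_i$ has a unique point $x_*$ nearest to $\Omega_j$. By Hopf's lemma, $\psi_i/\phi_i$ extends continuously to the boundary. Let $\vartheta$ be its value at $x_*$.

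For nonempty open sets $O,O'$, the integrated Varadhan formula \cite{hino} states that $t\log\pi(1_OU_t1_{O'})\to-\beta\operatorname{dist}(O,O')^2/4$ as $t\to0$. Apply it to the part of $\Omega_i$ away from $x_*$, and to small interior balls near the closest points. It follows that the measure $\phi_i(U_t\phi_j)\pi$, once normalized, concentrates at $x_*$. Hence $G_2(t)/G_1(t)\to\vartheta$ as $t\to0$.

By Eq.~\eqref{eigen}, $e^{\lambda_it}G_1(t)$ is nondecreasing, and we also have $|G_2|\le CG_1$. The integrals in $\alpha_1$ and $\alpha_2$ are therefore negligible compared with $G_1$ at short times, and $\alpha_2/\alpha_1\to\pi(\phi_i^2)\vartheta$ as $u\to0$. At long times, $G_1\to1$ and $G_2\to\pi(\psi_i)$, so $\alpha_2/\alpha_1\to\pi(\phi_i^2)\pi(\psi_i)\mu_i/\lambda_i$. In any dimension, the pair is thus nondegenerate whenever
\[
\vartheta\notin\{\pi(\psi_i),\ \pi(\psi_i)\mu_i/\lambda_i\}.
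\]

Consider free diffusion on a circle, with two arcs separated by gaps of unequal lengths. The eigenfunctions are sines, so $\pi(\psi_i)=0$ and $\vartheta\ne0$. Both pairs are nondegenerate, and all parts of Result~\ref{r4} apply. For arcs of equal length, $\mu=4\lambda$, and
\[
g=3\lambda,\qquad\rho=5\lambda,\qquad\rho_*=8\lambda .
\]
Adding up the local errors of Ref.~\onlinecite{agarwal} certifies the model for $n\ll e^{3\lambda\tau}$ jumps. The fitted model is in fact accurate for $n\ll e^{8\lambda\tau}$, and every MRP fails for $n\gg e^{8\lambda\tau}$.

\section{Conclusion}

When an overdamped Langevin trajectory is labeled by its last sojourn of length $\tau$, its transition probabilities are exactly those of a Markov Renewal Process once $\tau$ exceeds a finite threshold. The memory that remains in sequences of jumps is governed by the exponents $\rho$ and $\rho_*$, which exceed the spectral gap and are optimal for nondegenerate sets. The error per jump and the time-uniform error of the fitted model obey the same bound at finite friction. We have not proved exactness or the lower bounds in that setting, and useful estimates of $\tau_0$ for strongly metastable systems remain to be found.

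\end{document}
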